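\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\T{{\mathbb T}}
\def\F{{\mathbb F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}

\begin{document}
\title{\textbf{Tropical Hessian and Cremona groups of every level}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the birational automorphisms of the tropical Hesse pencil, a problem left open by Nobe: they form the dihedral group $\mathcal{D}_3$.
We then recover the symmetry that is lost in the plane.
For every $N\geq3$, the ultradiscretization of $N^2$ theta functions gives a tropical model of the elliptic pencil of level $N$ whose linear and birational automorphism groups are both $(\Z/N\Z)^2\rtimes GL(2,\Z/N\Z)$.
Ultradiscretization maps the classical birational automorphism group, with Galois conjugations included, isomorphically onto this group.
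In particular, the whole Hessian group $G_{216}$ acts faithfully on a tropical Hesse pencil in $\R^8$, and this is impossible in any smaller dimension.
\end{abstract}

The Hesse pencil consists of the plane cubic curves
\begin{align*}
t_0\left(x_0^3+x_1^3+x_2^3\right)+t_1x_0x_1x_2=0,
\qquad (t_0,t_1)\in\P^1(\C).
\end{align*}
The projective transformations permuting these curves form the Hessian group $G_{216}\simeq(\Z/3\Z)^2\rtimes SL(2,\F_3)$ \cite{AD09}.
Over the tropical semi-field $\T=\R\cup\{-\infty\}$, the corresponding curves $C_K\subset\R^2$ ($K\geq0$) are the corner loci of
\begin{align*}
\max\left(3X,3Y,0,K+X+Y\right).
\end{align*}
Nobe \cite{N11a,N11b} showed that the linear automorphisms of this tropical Hesse pencil form the dihedral group $\mathcal{D}_3$ of order six, generated by
\begin{align*}
\tilde g_0:(X,Y)\longmapsto(Y,X),
\qquad
\tilde g_1:(X,Y)\longmapsto(Y-X,-X),
\end{align*}
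and asked for the group of its birational automorphisms.
We answer this question first (Theorem \ref{thm:plane}).
We then construct tropical pencils of every level $N\geq3$ which lose no symmetry (Theorems \ref{thm:model} and \ref{thm:main}), and find the least dimension in which this can be done when $N$ is a prime power (Theorem \ref{thm:dim}).

Functions with zeros and poles at torsion points, and theta functions, have been used to tropicalize a single elliptic curve in \cite{KKNT09,BPR11,CS12}.
Ren, Sam and Sturmfels \cite{RSS13} tropicalize the family of level five to a fan over the Petersen graph, whose members have five tentacles, and also indicate a symmetric version of it.
Shaw and Werner \cite{SW22} give generators for the linear automorphisms of Bergman fans of rank three matroids.
Their theorem applies to the fan in $\R^{11}$ defined by the twelve lines in the singular Hesse cubics, on which $G_{216}$ acts faithfully, and is the closest precedent for our linear statement at $N=3$.
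Tropical and classical automorphisms of moduli spaces of curves without level structure are compared in \cite{AP16,K20}.
To our knowledge, the birational statements, the treatment of all levels, and the realization of the pencil in the optimal dimension are new.

We begin by fixing the meaning of the word ``birational''.
Let $T$ be a fan made of finitely many two-dimensional cones, with a generator chosen on each ray.
On each cone, the coefficients of the two generators and their transforms by $GL(2,\Z)$ are called integral coordinates.
A homeomorphism $\Phi$ of $T$ is \emph{tropical birational} if the cones can be cut into finitely many convex polygons, possibly unbounded, each of which is sent into a cone by an affine map with linear part in $GL(2,\Z)$.
For $T=\R^2$ with its usual lattice, these are the bijections which, together with their inverses, can be written by using $\max$, $+$, $-$ and real constants.

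The following observation will be used twice.
Suppose that $(K,v)$ are integral coordinates and that $K\circ\Phi=\phi\circ K$ for a continuous bijection $\phi$ of $[0,\infty)$.
On each polygon we have
\begin{align*}
\Phi(K,v)=(aK+c,\ a'K+a''v+c'),
\qquad a,a',a''\in\Z,\quad aa''=\pm1.
\end{align*}
Since $\phi$ is increasing and $\phi(0)=0$, we get $a=1$ on every polygon, and hence
\begin{align}
\phi(K)=K,
\quad\mbox{and $\Phi$ preserves the length $|dv|$ on the level sets of $K$.}
\label{eq:rigid}
\end{align}

Let us apply this to the plane.
Put $r_0=(1,1)$, $r_1=(-1,0)$ and $r_2=(0,-1)$, with indices modulo three.
Any two of these vectors form a basis of $\Z^2$.
Every point can be written as
\begin{align*}
(K-v)r_j+vr_{j+1},\qquad 0\leq v\leq K,
\end{align*}
and we put $u:=jK+v\in\R/3K\Z$.
Then $(K,u)$ are integral coordinates on each of the three cones.
The level set of $K>0$ is a triangle $\bar C_K$, and $C_K$ is obtained by attaching a tentacle in the direction $r_j$ to each vertex $Kr_j$.
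The curve $C_0$ is the union of the three rays.

Let $\Phi$ be a tropical birational map permuting the triangles $\bar C_K$.
It fixes the origin, and $\phi(K):=K(\Phi(Kr_0))$ is a continuous bijection of $[0,\infty)$.
By \eqref{eq:rigid}, $\Phi$ is an isometry of each circle $\R/3K\Z$, so that
\begin{align}
\Phi:\ (K,u)\longmapsto\left(K,\pm u+t(K)\right).
\label{eq:twist}
\end{align}
The sign does not depend on $K$, since it records whether $\Phi$ preserves the orientation.
We can choose $t$ real-valued and continuous for $K>0$, uniquely up to an integer multiple of the function $3K$.
The path $K\mapsto\Phi(Kr_0)$ starts at the origin and consists of finitely many segments with integral velocity.
Therefore $t$ belongs to the additive group $\mathcal{R}$ of continuous functions on $[0,\infty)$ which vanish at $0$ and consist of finitely many affine pieces with integer slopes.

Conversely, for $t\in\mathcal{R}$ the map \eqref{eq:twist} is a homeomorphism.
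It is affine and unimodular on each polygon given by
\begin{align*}
jK\leq u\leq(j+1)K,\qquad iK\leq\pm u+t(K)\leq(i+1)K,\qquad K\in I,
\end{align*}
where $j\in\{0,1,2\}$, $i\in\Z$, and $I$ is an interval on which $t$ is affine.
Only finitely many $i$ are needed because $t(K)/K$ is bounded.
Thus \eqref{eq:twist} is tropical birational.

Now assume that $\Phi$ permutes the whole curves $C_K$.
It then permutes the triangles, which are the only simple closed curves in them, and it preserves the three branch points of each $C_K$ with $K>0$.
Hence $t(K)\in K\Z$, and $t(K)=nK$ with a fixed integer $n$ by continuity.
The resulting six maps are generated by $u\mapsto-u$ and $u\mapsto u+2K$, which are $\tilde g_0$ and $\tilde g_1$.
This proves our first result.

\begin{theorem}\label{thm:plane}\normalfont
The group of tropical birational maps of $\R^2$ permuting the curves $C_K$ is $\mathcal{D}_3$.
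The group of those permuting the triangles $\bar C_K$ is the uncountable group $\left(\mathcal{R}/\langle 3K\rangle\right)\rtimes\{\pm1\}$, which acts by \eqref{eq:twist}.
\end{theorem}

For example, $t(K)=\min(K,1)$ with the sign $+$ gives a map of infinite order.
Like the ultradiscrete QRT maps \cite{N08}, it acts by a translation on each invariant cycle.

Thus birational maps of the plane do not restore the Hessian group, and we have to change the tropicalization.
Fix $N\geq3$, and put $\zeta:=e^{2\pi i/N}$ and
\begin{align*}
\Gamma:=(\Z/N\Z)^2,\qquad
H_N:=\Gamma\rtimes SL(2,\Z/N\Z),\qquad
A_N:=\Gamma\rtimes GL(2,\Z/N\Z).
\end{align*}
We regard $A_N$ as the group of affine bijections of $\Gamma$.
Note that $H_3\simeq G_{216}$.
Let $L$ be the set of surjective homomorphisms $\ell:\Gamma\to\Z/N\Z$.
The group $SL(2,\Z/N\Z)$ acts transitively on $L$, and
\begin{align*}
|L|=N^2\prod_{p|N}\left(1-p^{-2}\right),
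\end{align*}
where $p$ runs over primes.

We use the following standard facts \cite{Sh72,BH85,KM85}.
Elliptic curves $E$ with an isomorphism $\Gamma\simeq E[N]$ have no nontrivial automorphisms, and have a fine moduli scheme $Y_N$ over $\Q$.
This is an irreducible curve whose field of constants is identified with $\Q(\zeta)$ by the Weil pairing.
Its complex points, as a curve over $\Q(\zeta)$, are given by
\begin{align*}
E_\tau=\C/(\Z+\tau\Z),
\qquad
P\longmapsto z_P=\frac{\ell(P)\tau+m(P)}{N}\quad(P\in\Gamma),
\end{align*}
where $(\ell,m):\Gamma\to\Gamma$ has determinant one, and we may assume $\im\tau\geq\sqrt3/2$.
The relatively minimal smooth compactification $S_N$ of the universal curve is Shioda's elliptic modular surface.
We call its fibration the pencil of level $N$.
The surface $S_3$ is the Hesse pencil with its nine base points blown up \cite{AD09}.

The fibration has exactly $N^2$ sections, namely the points $P\in\Gamma$, and they are pairwise disjoint.
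The singular fibers lie over the cusps, which are indexed by the pairs $\pm\ell$ in $L$.
The fiber over $\pm\ell$ is a reduced cycle of $N$ rational curves $D_{\ell,j}=D_{-\ell,-j}$ ($j\in\Z/N\Z$, in cyclic order) of self-intersection $-2$, and the section $P$ meets $D_{\ell,\ell(P)}$.
Let $U_N\subset S_N$ be the complement of the sections and the singular fibers.
The dual graph $\Delta_N$ of the removed curves has the vertices $P$ and $D_{\ell,j}$, and the edges
\begin{align*}
\{P,D_{\ell,\ell(P)}\},\qquad\{D_{\ell,j},D_{\ell,j+1}\}.
\end{align*}

For $z=a\tau+b$ with $a,b\in\R$, put $q:=e^{2\pi i\tau}$, $\xi:=e^{2\pi iz}$ and
\begin{align*}
\rho(z):=\frac12\left(a^2-a+\frac16\right)\log|q|+\log|1-\xi|
+\sum_{n\geq1}\log\left|(1-q^n\xi)(1-q^n\xi^{-1})\right|.
\end{align*}
This is the logarithm of the normalized modulus of the odd theta function, and $-\rho$ is N\'eron's local height \cite[VI.3]{Si94}.
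It is an even function on $E_\tau\setminus\{0\}$ which does not depend on the choice of the uniformization.
It has the singularity $\log|z|$ at the origin and constant Laplacian elsewhere.
Let $W:=\R^\Gamma/\R(1,\ldots,1)$ be the interior of the tropical projective space of dimension $N^2-1$, and define
\begin{align*}
\Theta:\ U_N\longrightarrow W,\qquad z\longmapsto\left(\rho(z-z_P)\right)_{P\in\Gamma}.
\end{align*}

The map $\Theta$ comes from algebraic functions.
Let $f_P$ be a function on a smooth fiber with divisor $N(P)-N(0)$, and put $h_P(z):=f_P(z)/f_P(z_P-z)$.
This does not depend on the scaling of $f_P$, so it defines a unit on $U_N$, that is, a regular function without zeros.
We have
\begin{align}
\log|h_P(z)|=2N\left(\rho(z-z_P)-\rho(z)\right).
\label{eq:unit}
\end{align}
Indeed, the difference of the two sides is harmonic on the compact fiber, hence constant, and it changes sign under $z\mapsto z_P-z$.
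Thus $2N\Theta(U_N)$ is the amoeba of the image of $(h_P)_{P\in\Gamma}:U_N\to\P^{N^2-1}(\C)$.

Let us describe the curves which will be the ultradiscrete limits of the fibers.
For $K>0$, let $\beta_K$ be the even function of period $NK$ such that
\begin{align*}
\beta_K(u)=\frac{u(NK-u)}{2NK}\qquad(0\leq u\leq NK).
\end{align*}
For $N=3$ this is, up to normalization, the ultradiscrete theta function of \cite{KKNT09,N11a}.
Denote the coordinate vectors of $\R^\Gamma$ by $e_Q$, and define points of $W$ by
\begin{align*}
\gamma_{\ell,K}(u):=\left(\beta_K(u-\ell(P)K)\right)_{P\in\Gamma},
\qquad
w_{\ell,j}:=\gamma_{\ell,1}(j),
\qquad
w_Q:=-e_Q.
\end{align*}
Since $w_{\ell,j}=w_{-\ell,-j}$, we have a vector $w_D$ for each vertex $D$ of $\Delta_N$.
On the interval $jK\leq u\leq(j+1)K$, all coordinates of $\gamma_{\ell,K}$ are quadratic in $u$ with the same leading coefficient.
Hence in $W$ we have
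\begin{align}
\gamma_{\ell,K}(jK+v)=(K-v)w_{\ell,j}+vw_{\ell,j+1}\qquad(0\leq v\leq K).
\label{eq:edge}
\end{align}
Let $C_{\ell,K}=C_{-\ell,K}$ be the union of this closed polygon and the $N^2$ tentacles
\begin{align}
Kw_{\ell,\ell(Q)}+sw_Q\qquad(s\geq0,\ Q\in\Gamma).
\label{eq:tentacle}
\end{align}
Let $C_*$ be the union of the rays $\R_{\geq0}w_Q$.
We call these curves the members of the \emph{tropical pencil of level $N$}, and denote their union by $T_N$.
It is also the union of the cones $\R_{\geq0}w_D+\R_{\geq0}w_{D'}$ over the edges $\{D,D'\}$ of $\Delta_N$.

Now we carry out the ultradiscretization.
Let $\im\tau\geq\sqrt3/2$, and put $K:=2\pi\im\tau/N$ and $u:=2\pi\im z$.
Let $d(z)$ be the minimum of $1$ and the distance from $z$ to $\Z+\tau\Z$.
For $0\leq a\leq1/2$, the series in $\rho$ is uniformly bounded because $|q^n\xi^{\pm1}|\leq|q|^{n-1/2}$, and $|1-\xi|/d(z)$ lies between two positive absolute constants.
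By evenness and periodicity, we obtain for all $z$
\begin{align}
\rho(z)=\beta_K(u)-\frac{NK}{12}+\log d(z)+O(1).
\label{eq:estimate}
\end{align}
Here and below, $O(1)$ is bounded in terms of $N$ alone.

The open discs of radius $1/(4N)$ about the $N$-torsion points are disjoint.
Outside them, \eqref{eq:estimate} gives $\Theta(z)=\gamma_{\ell,K}(u)+O(1)$.
Every value of $u$ occurs there, because disjoint open discs cannot cover a horizontal line.
In the disc about $z_Q$ we have $u=\ell(Q)K+O(1)$.
Since $\beta_K$ is Lipschitz with constant $1/2$, it follows that
\begin{align*}
\Theta(z)=Kw_{\ell,\ell(Q)}+sw_Q+O(1),\qquad s=-\log|z-z_Q|,
\end{align*}
and every $s>\log4N$ occurs.
Hence the image of the fiber is at Hausdorff distance $O(1)$ from $C_{\ell,K}$.
All $\ell\in L$ and all $K\geq\pi\sqrt3/N$ arise in this way, and the members with smaller $K$ lie at bounded distance from these.
So $\Theta(U_N)$ is at finite Hausdorff distance from $T_N$.
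Multiplying by $\varepsilon>0$ and using $\varepsilon C_{\ell,K/\varepsilon}=C_{\ell,K}$, we find that, as $\varepsilon\to0$,
\begin{align}
\varepsilon\Theta(U_N)\longrightarrow T_N,
\qquad
\varepsilon\Theta(E_\tau\cap U_N)\longrightarrow C_{\ell,K}
\quad\mbox{for}\quad\im\tau=\frac{NK}{2\pi\varepsilon}.
\label{eq:limit}
\end{align}

The essential point is that the cones of $T_N$ neither degenerate nor cross one another.
By \eqref{eq:edge} and \eqref{eq:tentacle}, every point of $T_N$ has the form
\begin{align*}
x=y+sw_Q,\qquad y=(K-v)w_{\ell,j}+vw_{\ell,j+1},\qquad 0\leq v\leq K,\quad s\geq0.
\end{align*}
We shall recover these data from the finite Fourier transform
\begin{align*}
\hat x(\chi):=-\sum_{P\in\Gamma}x_P\,\zeta^{\chi(P)}\qquad(\chi\in L),
\end{align*}
which is well defined on $W$.
Clearly $\hat w_Q(\chi)=\zeta^{\chi(Q)}$.
The coordinates of $y$ depend only on $\ell(P)$, so $\hat y(\chi)=0$ unless $\chi$ is a multiple $k\ell$.
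On $\Z/N\Z$ we have
\begin{align*}
\beta_1(i+1)-2\beta_1(i)+\beta_1(i-1)=\delta_{i,0}-\frac1N,
\end{align*}
which gives $\sum_i\beta_1(i)\zeta^{ki}=-1/(4\sigma_k)$ for $k\neq0$, where $\sigma_k:=\sin^2(\pi k/N)$.
Therefore
\begin{align}
\hat y(k\ell)=\frac{N}{4\sigma_k}\left((K-v)\zeta^{kj}+v\zeta^{k(j+1)}\right),
\qquad
|\hat y(k\ell)|^2=\frac{N^2}{16}\cdot\frac{K^2-4v(K-v)\sigma_k}{\sigma_k^2}.
\label{eq:fourier}
\end{align}

Suppose that $x=y'+s'w_{Q'}$ is a second expression, with $y'$ belonging to $\ell'$.
The multiples of a given $\ell$ make up the fraction $N^{-1}\prod_{p|N}(1+p^{-1})^{-1}\leq1/4$ of $L$.
Hence
\begin{align*}
s\zeta^{\chi(Q)}=s'\zeta^{\chi(Q')}
\end{align*}
holds for at least half of all $\chi\in L$, and in particular $s=s'$.
On the other hand, a nonzero element of $\Gamma$ is annihilated by at most one third of $L$.
To see this, replace it by a multiple of prime order $p$.
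Each $\chi\in L$ has cyclic kernel of order $N$, so it annihilates exactly one of the $p+1$ subgroups of order $p$.
These subgroups are permuted transitively by $SL(2,\Z/N\Z)$, so the fraction in question is $1/(p+1)$.
Thus $Q=Q'$ if $s>0$, and $y=y'$ in any case.

If $K=0$ then $y=0$.
Let $K>0$.
Since $0\leq4v(K-v)\leq K^2$, the last expression in \eqref{eq:fourier} is strictly decreasing in $\sigma_k\in(0,1]$, and it is positive at $\sigma_1<1$.
Hence $\hat y\neq0$, and $|\hat y|$ attains its maximum on $L$ exactly at $\pm\ell$.
This determines the cusp.
Finally, $\hat y(\ell)$ determines the complex number $(K-v)\zeta^j+v\zeta^{j+1}$.
The regular $N$-gons with vertices $K\zeta^j$ are disjoint simple closed curves, so this number determines $K$ and $u=jK+v$ modulo $NK$.
We have shown that $T_N$ is an embedded copy of the cone over $\Delta_N$, and that $x\mapsto\hat x$ is injective on it.

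We take the vectors $w_D$ as the generators of the rays of $T_N$.
Let us check that the resulting integral coordinates are those dictated by $U_N$.
The tropicalization $\tilde h$ of a unit $h$ on $U_N$ is the function on $T_N$ which is linear on each cone and satisfies $\tilde h(w_D)=-\ord_Dh$ (cf.\ \cite{HKT09}).
This agrees with our coordinates, in the sense that $\tilde h_P(x)=2N(x_P-x_0)$.
At $w_Q$ the equality follows from the divisor of $h_P$.
At $w_{\ell,j}$ it follows from \eqref{eq:unit} and \eqref{eq:estimate}, because near a general point of $D_{\ell,j}$ the function $q^{1/N}$ is a local equation and $u-jK$ is bounded.

Given $\ell$ and $P$, put $j:=\ell(P)$, and choose $A,B\in\Gamma$ with $\ell(A)=1$, $\ell(B)=0$ and $B\neq0$.
Let $h$ be the function on the generic fiber with divisor
\begin{align*}
(P)-2(P+A)+(P+2A)
\end{align*}
which equals $1$ on the section $P+B$.
This section is disjoint from the other three, so $h$ has order zero along every fiber component that it meets.
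Thus $h$ is a unit on $U_N$, and the orders $n_i:=\ord_{D_{\ell,i}}h$ satisfy $n_j=0$.
The divisor of $h$ has intersection number zero with $D_{\ell,i}$, that is,
\begin{align*}
n_{i-1}-2n_i+n_{i+1}+\delta_{i,j}-2\delta_{i,j+1}+\delta_{i,j+2}=0.
\end{align*}
So $n_i+\delta_{i,j+1}$ is harmonic on the cycle, hence constant, and $n_i=-\delta_{i,j+1}$.
Let $h'$ be the restriction of $1/h$ to the section $P+A+B$, regarded as a function on the base.
It is a unit with a simple zero at the cusp $\pm\ell$.
The orders of $h$ and $h'$ along $(P,D_{\ell,j},D_{\ell,j+1})$ are $(1,0,-1)$ and $(0,1,1)$.
Hence $(\tilde h,\tilde h')$ are integral coordinates on the cones of both edges $\{P,D_{\ell,j}\}$ and $\{D_{\ell,j},D_{\ell,j+1}\}$.
We summarize the construction as follows.

\begin{theorem}\label{thm:model}\normalfont
For every $N\geq3$, the tropical pencil of level $N$ is the ultradiscrete limit \eqref{eq:limit} of the pencil of level $N$.
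Its members are pairwise disjoint, and their union $T_N$ is an embedded cone over $\Delta_N$.
On each cone of $T_N$, the tropicalizations of units on $U_N$ are exactly the integer linear combinations of the integral coordinates.
\end{theorem}

We turn to the automorphisms.
The group $A_N$ acts on $W$ by permuting the coordinates.
It permutes the vectors $w_Q$ faithfully, and it permutes the surjective affine functions $P\mapsto j-\ell(P)$ which define the vectors $w_{\ell,j}$.
Hence it acts faithfully on $\Delta_N$ and on $T_N$, and it permutes the members of the pencil.

Conversely, let $g$ be an automorphism of the graph $\Delta_N$ preserving the subset $\Gamma$.
It permutes the $N$-cycles which remain when $\Gamma$ is deleted.
Thus for each $\ell'\in L$ there are $\ell\in L$ and $c\in\Z/N\Z$ with $g(D_{\ell,j})=D_{\ell',j+c}$ for all $j$; a reversal of the cycle is absorbed in the sign of $\ell$.
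Each $P$ has exactly one neighbor in each cycle, so
\begin{align*}
\ell'(gP)=\ell(P)+c\qquad(P\in\Gamma).
\end{align*}
Taking for $\ell'$ the two coordinates of $\Gamma$, we see that $g$ is affine on $\Gamma$.
If $g$ is the identity on $\Gamma$, the same equation gives $c=0$ and $\ell=\ell'$, so $g=1$.
Therefore
\begin{align}
\left\{g\in{\rm Aut}(\Delta_N)\ |\ g(\Gamma)=\Gamma\right\}=A_N.
\label{eq:graph}
\end{align}

The vertices $P$ have valence $|L|/2$, and the vertices $D_{\ell,j}$ have valence $N+2$.
These numbers are $4$ and $5$ for $N=3$, and for $N\geq5$ we have $|L|/2>3N^2/\pi^2>N+2$.
Thus ${\rm Aut}(\Delta_N)=A_N$ for $N\neq4$.
The case $N=4$, where both valences are $6$, is a true exception: Shimada \cite{Sh18} found that the graph of these forty curves has $7680=5|A_4|$ automorphisms.

Since all valences are at least three, the rays of $T_N$ form the locus where $T_N$ is not a topological surface, and the origin is the only branch point of this locus.
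Hence every homeomorphism of $T_N$ fixes the origin, permutes the rays and the cones, and induces an automorphism of $\Delta_N$.

An element of $PGL(N^2,\T)$ acts on $W$ as a permutation of the coordinates followed by a translation.
If it preserves $T_N$, it fixes the origin, so the translation is trivial.
It then permutes the vectors $w_Q$, and belongs to $A_N$ by \eqref{eq:graph}.

Next let $\Phi$ be a tropical birational map of $T_N$ permuting the members of the pencil.
It preserves $C_*$, the member through the origin, so the induced automorphism of $\Delta_N$ preserves $\Gamma$.
By \eqref{eq:graph}, after composing with an element of $A_N$ we may assume that $\Phi$ preserves every ray and every cone.
Each cone has the integral coordinates $(K,v)$ of \eqref{eq:edge} or $(K,s)$ of \eqref{eq:tentacle}, and the members cut it in the level sets of $K$.
By \eqref{eq:rigid}, $\Phi$ maps each level set, which is a segment or a half-line, isometrically onto itself.
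It fixes the end point $Kw_{\ell,j}$, because it preserves the ray through $w_{\ell,j}$.
Hence $\Phi$ is the identity.

It remains to compare with the classical side.
Let ${\rm Cr}_N$ be the group of birational automorphisms of $S_N$, regarded as a scheme over $\Q$, which preserve the fibration.
Its elements may act nontrivially on the constants $\Q(\zeta)$.
By the uniqueness of the relatively minimal model, each $g\in{\rm Cr}_N$ is biregular.
So it permutes the sections and the components of the singular fibers, and defines an element $\tilde g\in A_N$ by \eqref{eq:graph}.
Since $\ord_D(g^*h)=\ord_{g(D)}h$, we have
\begin{align*}
\widetilde{g^*h}=\tilde h\circ\tilde g
\end{align*}
for every unit $h$ defined over $\Q(\zeta)$, in particular for the $h_P$.
In other words, $\tilde g$ is the ultradiscretization of $g$.

If $\tilde g=1$, then $g$ identifies the universal curve, with its level structure, with its pull-back by the induced automorphism of $Y_N$.
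This automorphism is the identity because $Y_N$ is a fine moduli scheme, and then $g=1$.
Conversely, the translations by sections realize $\Gamma$, and the changes of the level structure realize $GL(2,\Z/N\Z)$.
The same argument applies to birational automorphisms of the complex surface.
These have to preserve the value of the Weil pairing, so exactly the changes of determinant one occur.
We arrive at the main result.

\begin{theorem}\label{thm:main}\normalfont
Let $N\geq3$, and let $A_N=(\Z/N\Z)^2\rtimes GL(2,\Z/N\Z)$ act on $T_N$ by permuting the coordinates.
\begin{enumerate}
\item[(i)] The group of linear automorphisms of $T_N$, that is, its stabilizer in $PGL(N^2,\T)$, is $A_N$.
\item[(ii)] The group of tropical birational maps of $T_N$ permuting the members of the pencil is also $A_N$.
\item[(iii)] Ultradiscretization is an isomorphism ${\rm Cr}_N\to A_N$. It maps the birational automorphism group of the complex pencil of level $N$ isomorphically onto $H_N$.
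\item[(iv)] If $N\neq4$, every homeomorphism of $T_N$ permutes the rays and cones in the same way as a unique element of $A_N$.
\end{enumerate}
\end{theorem}

For $N=3$ we obtain a tropical Hesse pencil in $W\simeq\R^8$ with exactly $432$ automorphisms.
They are generated by $G_{216}$ and the Galois conjugation $\zeta\mapsto\zeta^2$.
The plane pencil is a linear projection of it.
To see this, fix $\ell$, put $a_j(x):=\sum_{\ell(P)=j}x_P$, and define
\begin{align*}
\pi_\ell:\ W\longrightarrow\R^2,\qquad x\longmapsto\left(a_1(x)-a_0(x),\ a_2(x)-a_0(x)\right).
\end{align*}
For $N=3$ we have $w_{\ell',j}=\frac13\sum_{\ell'(Q)=j}w_Q$, and therefore
\begin{align*}
\pi_\ell(w_Q)=r_{\ell(Q)},\qquad
\pi_\ell(w_{\ell,j})=r_j,\qquad
\pi_\ell(w_{\ell',j})=0\quad(\ell'\neq\pm\ell).
\end{align*}
Thus $\pi_\ell$ maps $C_{\ell,K}$ onto $C_K$, merging the nine tentacles in threes, and it maps the members belonging to the other three cusps onto $C_0$.
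The stabilizer of the cusp $\pm\ell$ in $G_{216}$ has order $54$, and it acts on the plane through the six maps $r_j\mapsto r_{\pm j+c}$.
This quotient is Nobe's group $\mathcal{D}_3$.

Finally we ask how many dimensions are needed.
Since $\hat x(-\chi)$ is the complex conjugate of $\hat x(\chi)$, the linear map $x\mapsto\hat x$ takes values in a real vector space of dimension $|L|$.
We have seen that it is injective on $T_N$.
It is also equivariant, because $g:P\mapsto MP+R$ satisfies $\widehat{gx}(\chi)=\zeta^{\chi(R)}\hat x(\chi\circ M)$.

Conversely, let $N$ be a prime power, and let $H_N$ act faithfully on $\R^d$ by affine maps.
The group is finite, so it has a fixed point and we may assume that the action is linear.
As $\Gamma$ acts faithfully and $N$ is a prime power, some character of $\Gamma$ of order $N$ occurs in $\C^d$.
These characters are the $\zeta^\chi$ with $\chi\in L$, and they are all conjugate under $H_N$.
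Hence $d\geq|L|$.

For $N=3$ the bound holds for arbitrary homeomorphisms, by a standard use of Borel's formula (cf.\ \cite{Z08}).
Let $G_{216}$ act on $\R^d$ by homeomorphisms.
By Smith theory, the fixed point sets of $\Gamma$ and of its four subgroups of order three are nonempty acyclic homology manifolds over $\F_3$, of dimensions $d_0$ and $d_1,\ldots,d_4$, say.
The numbers $d_i-d_0$ are even, $d_0=d$ only if $\Gamma$ acts trivially, and
\begin{align*}
d-d_0=\sum_{i=1}^4(d_i-d_0);
\end{align*}
see \cite[Chapter XIII]{B60} and \cite[Section 4]{BV08}.
The four subgroups are conjugate in $G_{216}$, so $d-d_0$ is a multiple of eight.
If $d\leq7$, then $\Gamma$ acts trivially.
This gives our last theorem.

\begin{theorem}\label{thm:dim}\normalfont
For every $N\geq3$, an $A_N$-equivariant linear projection embeds the tropical pencil of level $N$ in dimension $N^2\prod_{p|N}(1-p^{-2})$.
If $N$ is a prime power, $H_N$ has no faithful affine action in smaller dimension.
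For $N=3$ this dimension is eight, and $G_{216}$ has no faithful action on $\R^d$ with $d\leq7$ by homeomorphisms, in particular none by tropical birational maps.
\end{theorem}

When $N$ is not a prime power, we have not determined the least dimension of an equivariant model.
It also remains to be seen whether Theorem \ref{thm:main} has a counterpart for universal abelian varieties of higher dimension.

\end{document}
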